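\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qbar}{\overline{\Q}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\title{A descent argument for the Reichardt--Lind\\ and Schinzel curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Reichardt--Lind curve \cite{Lin,Rei} is the smooth projective curve of
genus~$1$ over~$\Q$ with affine equation $2y^2=w^4-17$. It is covered by
Schinzel's curve \cite{Sch}, the plane quartic $x^4-17z^4=2(y^2+4z^2)^2$.
Both are counterexamples to the Hasse principle. The purpose of this note is to
give a short and elementary proof of the following theorem of
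Wittenberg~\cite{Wit}.

\begin{theorem}\label{th:main}
If $X$ is either of these two curves, the exact sequence
\begin{equation}\label{eq:fund}\tag{$*$}
1\longrightarrow \pi_1(X\otimes_\Q\Qbar)\longrightarrow \pi_1(X)
\longrightarrow \Gal(\Qbar/\Q)\longrightarrow 1
\end{equation}
has no section.
\end{theorem}

For Schinzel's curve this is an instance of Grothendieck's section conjecture.
For the Reichardt--Lind curve it strengthens a result of Stix \cite{StiBM}, who
treated an affine open subset.

The only earlier proof that we know of is the one in \cite{Wit}. It goes through
a criterion valid in any genus, which we neither use nor reprove. A section is
given a cycle class in $H^2(X,\Z/2\Z)$, which is algebraic at the odd primes by
a theorem of Esnault and Wittenberg \cite{EW}. This class is paired with a
lifting of a Brauer class, and global reciprocity is applied. Since reciprocity
involves all places, the real place and the prime~$2$ need separate arguments,
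and the prime~$2$ accounts for most of the work.

Here we lift the section to an \'etale double cover instead. That cover must
then have $p$-adic points for every odd~$p$, and a congruence modulo~$17$ shows
that it cannot. Nothing has to be checked at~$2$ or at infinity. We need no
cycle classes, Brauer groups, class field theory or arithmetic duality theorems;
the global input is unique factorisation in~$\Z$.

Taken separately, the ingredients are known, and we include their proofs.
Descent for sections is studied in \cite{StiBM,HSt}. Lemma~\ref{lem:div} is a
weak form of a theorem of Harari and Szamuely \cite[Theorem~1.2]{HSz}.
Lemma~\ref{lem:fin} is classical and is usually deduced from Tate duality. The
two are combined as in \cite[\S3]{HSz}, giving a special case of Stix's theorem
on the index of a $p$-adic curve with a section \cite{StiPI}. The identity
\eqref{eq:id} and the congruences drawn from it come from a classical proof that
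the Reichardt--Lind curve has no rational point (see \cite[\S18]{Cas}). Our
contribution is to observe that this descent uses only odd primes, so that it
excludes sections once the local result is applied to the double cover.

Section~\ref{sec:crit} shows that, at the odd primes, a section imposes the same
descent conditions as a rational point. Section~\ref{sec:curves} shows that these
conditions cannot be met on the Reichardt--Lind curve.

\bigskip
\noindent\textbf{Notation.}
We put $G=\Gal(\Qbar/\Q)$. Sections are continuous homomorphisms, and cohomology
is Galois cohomology. Curves are smooth, projective and geometrically connected.
If $Y$ is a curve of genus~$1$ over a field~$k$ of characteristic~$0$, with
Jacobian~$E$, then $[Y]\in H^1(k,E)$ is the class of the cocycle
$\sigma\mapsto\sigma P-P$, where $P$ is any geometric point of~$Y$. It vanishes
if and only if $Y\simeq E$ over~$k$. It is killed by the degree~$m$ of any
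divisor~$D$ on~$Y$, since $m$ times the cocycle is the coboundary of $mP-D$.
Finally, for an elliptic curve $E$ over~$\Q_p$, the group $E(\Q_p)$ has a
subgroup of finite index isomorphic to~$\Z_p$ \cite[VII.6.3]{Sil}; it is thus
infinite, with finite torsion subgroup.

\section{A criterion for the absence of sections in genus one}\label{sec:crit}

In this section $X$ is a curve of genus~$1$ over~$\Q$ carrying a divisor whose
degree is a power of~$2$, and $f\in\Q(X)^*$ is a function which has even order at
every closed point of~$X$.

\begin{theorem}\label{th:crit}
If \eqref{eq:fund} has a section, there exists $d\in\Q^*$ such that, for every
odd prime~$p$, infinitely many points $P\in X(\Q_p)$ satisfy
$f(P)\in d\,\Q_p^{*2}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Let $s:G\to\pi_1(X)$ be a section. An open subgroup of $\pi_1(X)$ containing
$s(G)$ surjects onto~$G$. The corresponding \'etale cover of~$X$ is therefore
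geometrically connected, and it has genus~$1$ by Hurwitz's formula.

Adjoining a square root of~$f$ gives an \'etale cover of~$X$, hence a character
$\chi_f:\pi_1(X)\to\{\pm1\}$. By Kummer theory, $\chi_f\circ s$ is the character
of~$G$ attached to $\sqrt d$ for some $d\in\Q^*$. The kernel of $\chi_{f/d}$ then
contains $s(G)$. It is thus the fundamental group of a curve $Y$ of genus~$1$,
\'etale over~$X$, with
\[
\Q(Y)=\Q(X)(t),\qquad f=dt^2.
\]
Let $E$ be the Jacobian of~$Y$.

\begin{lemma}\label{lem:div}
For every $n\geq1$, the class $[Y]$ is divisible by~$n$ in $H^1(\Q,E)$.
\end{lemma}

\begin{proof}
Let $\Delta=\pi_1(Y\otimes_\Q\Qbar)\simeq\widehat{\Z}^2$. The open subgroup
$(n\Delta)\cdot s(G)$ of $\pi_1(Y)$ defines an \'etale cover $q:Y'\to Y$ by a
curve of genus~$1$. Over~$\Qbar$, and for suitable origins, $q$ is multiplication
by~$n$. If $E'$ is the Jacobian of~$Y'$, the isogeny $q_*:E'\to E$ therefore has
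kernel $E'[n]$, so that $q_*=n\iota$ for an isomorphism $\iota:E'\to E$ over~$\Q$.
Hence $[Y]=q_*[Y']=n\,\iota[Y']$.
\end{proof}

\begin{lemma}\label{lem:fin}
For every odd prime~$p$, the $2$-primary torsion subgroup of $H^1(\Q_p,E)$ is
finite.
\end{lemma}

\begin{proof}
Let $n$ be a power of~$2$ and put $M=E[n]$. By the Kummer sequence, the
$n$-torsion subgroup of $H^1(\Q_p,E)$ is a quotient of $H^1(\Q_p,M)$. It suffices
to bound the order of the latter group independently of~$n$. Let $I$ be the
inertia group at~$p$ and $F$ the Frobenius, and put $N=M^I/(F-1)M^I$. The
inflation--restriction sequence reads
\[
0\longrightarrow N\longrightarrow H^1(\Q_p,M)\longrightarrow H^1(I,M)^F.
\]
As $p$ is odd, $I$ is an extension of the procyclic group $\Z_2(1)$ by a
profinite group of odd order. Consequently $H^1(I,M)=\Hom(\mu_n,M_I)$, where
$M_I$ denotes the coinvariants. The Weil pairing identifies $M_I$ with
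$\Hom(M^I,\mu_n)$. These identifications are compatible with~$F$, whence
\[
H^1(I,M)^F=\Hom(M^I,\Z/n\Z)^F=\Hom(N,\Z/n\Z).
\]
So $H^1(\Q_p,M)$ has order at most $|N|^2$. The kernel and the cokernel of $F-1$
on the finite group $M^I$ have the same order, so that
$|N|=|E(\Q_p)[n]|\leq|E(\Q_p)_{\mathrm{tors}}|$.
\end{proof}

We can now finish the proof of the theorem. By pull-back from~$X$, the curve~$Y$
carries a divisor whose degree is a power of~$2$, so the order of $[Y]$ is a
power of~$2$. Let $p$ be an odd prime and let $n$ be a power of~$2$ which kills
the finite group of Lemma~\ref{lem:fin}. By Lemma~\ref{lem:div} we may write
$[Y]=n\xi$. The order of~$\xi$ is again a power of~$2$, so $n\xi$ vanishes in
$H^1(\Q_p,E)$. Thus $Y\simeq E$ over~$\Q_p$, and $Y(\Q_p)$ is infinite. Discard
the zeros and poles of~$t$. As $f=dt^2$, the images in~$X$ of the remaining
points have the required property.
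\end{proof}

\section{The Reichardt--Lind and Schinzel curves}\label{sec:curves}

From now on $X$ is the Reichardt--Lind curve. A section for Schinzel's curve
would give one for~$X$, by composition with the map on fundamental groups induced
by the morphism $[x:y:z]\mapsto\bigl(x/z,\,(y^2+4z^2)/z^2\bigr)$. So only $X$
needs to be considered.

The polar divisor of~$w$ has degree~$2$. We shall apply Theorem~\ref{th:crit} to
the function $f=5w^2+17+4y$. The equation $2y^2=w^4-17$ gives
\begin{equation}\label{eq:id}
(5w^2+17+4y)(5w^2+17-4y)=17(w^2+5)^2.
\end{equation}
Let $H$ be the subgroup $\Q_{17}^{*2}\cup17\,\Q_{17}^{*2}$ of $\Q_{17}^*$. The
nonzero squares modulo~$17$ are $\pm1,\pm2,\pm4,\pm8$. Hence $H$ contains $-1$,
$2$ and~$17$, but not~$10$.

\begin{lemma}\label{lem:val}
Let $K$ be an extension of~$\Q$ with a discrete valuation~$v$ such that $v(2)=0$.
Let $P=(w,y)\in K^2$ be a point of~$X$ with $w^2+5\neq0$, so that $f(P)\neq0$.
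\begin{enumerate}
\item[\textup{(i)}] If $v(17)=0$, then $v(f(P))$ is even.
\item[\textup{(ii)}] If $K=\Q_{17}$ with its usual valuation, then
$f(P)\notin H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $w=a/c$ with $\min(v(a),v(c))=0$ and put $b=c^2y$. Then $2b^2=a^4-17c^4$,
so $b$ is integral. The integral elements $A_\pm=5a^2+17c^2\pm4b$ satisfy
$A_+=c^2f(P)$ and, by~\eqref{eq:id},
\[
A_++A_-=2(5a^2+17c^2),\qquad A_+A_-=17(a^2+5c^2)^2.
\]

(i) Suppose that $A_+$ and $A_-$ both lie in the maximal ideal. Then so do
$5a^2+17c^2$ and $a^2+5c^2$, hence also $8c^2=5(a^2+5c^2)-(5a^2+17c^2)$, hence
$c$ and~$a$. This is absurd, so one of $A_\pm$ is a unit. Since $v(A_+A_-)$ is
even, both have even valuation.

(ii) If $17$ divided~$a$, the equation $2b^2=a^4-17c^4$ would force it to
divide~$b$ and then~$c$. So $a$ is a unit. Modulo~$17$ we have $A_+A_-\equiv0$ and
$A_++A_-\equiv10a^2$. One of $A_\pm$ is therefore congruent to $10a^2$, and it
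does not belong to~$H$. Since $A_+A_-\in H$, neither does the other.
\end{proof}

Part~(i), applied to the generic point of~$X$ and to the valuations of $K=\Q(X)$
at closed points, shows that $f$ has even order everywhere. Suppose now that
\eqref{eq:fund} has a section, and let $d\in\Q^*$ be given by
Theorem~\ref{th:crit}. For each odd~$p$, Lemma~\ref{lem:val} applies to all but
finitely many points of $X(\Q_p)$, hence to some $P$ with
$f(P)\in d\,\Q_p^{*2}$. By~(i), $d$ has even valuation at every prime other than
$2$ and~$17$. It thus lies in the group generated by $-1$, $2$, $17$ and the
rational squares, so $d\in H$. By~(ii), $d\notin H$. This contradiction proves
Theorem~\ref{th:main}.

\begin{remark}
The proof uses Lemma~\ref{lem:div} only when $n$ is a power of~$2$, so all the
covers of~$X$ that it involves are geometrically abelian of $2$-power degree. It
therefore applies unchanged to the push-out of \eqref{eq:fund} along the maximal
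abelian pro-$2$ quotient of the geometric fundamental group. This push-out is
functorial, so it has no section for either curve. In particular we recover the
fact, noted at the end of \cite{Wit}, that the abelianised fundamental sequence
of Schinzel's curve does not split.
\end{remark}

\begin{thebibliography}{Wit12}

\bibitem[Cas91]{Cas}
J.~W.~S. Cassels.
\emph{Lectures on elliptic curves}.
London Math. Soc. Student Texts 24, Cambridge University Press, 1991.

\bibitem[EW09]{EW}
H.~Esnault and O.~Wittenberg.
Remarks on cycle classes of sections of the arithmetic fundamental group.
\emph{Mosc. Math. J.}, 9(3):451--467, 2009.

\bibitem[HSt10]{HSt}
D.~Harari and J.~Stix.
Descent obstruction and fundamental exact sequence.
arXiv:1005.1302, 2010.

\bibitem[HSz09]{HSz}
D.~Harari and T.~Szamuely.
Galois sections for abelianized fundamental groups (with an appendix by
E.~V. Flynn).
\emph{Math. Ann.}, 344(4):779--800, 2009.

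\bibitem[Lin40]{Lin}
C.-E. Lind.
\emph{Untersuchungen \"uber die rationalen Punkte der ebenen kubischen Kurven vom
Geschlecht Eins}.
Thesis, Uppsala, 1940.

\bibitem[Rei42]{Rei}
H.~Reichardt.
Einige im Kleinen \"uberall l\"osbare, im Grossen unl\"osbare diophantische
Gleichungen.
\emph{J. reine angew. Math.}, 184:12--18, 1942.

\bibitem[Sch84]{Sch}
A.~Schinzel.
Hasse's principle for systems of ternary quadratic forms and for one biquadratic
form.
\emph{Studia Math.}, 77(2):103--109, 1984.

\bibitem[Sil09]{Sil}
J.~H. Silverman.
\emph{The arithmetic of elliptic curves}, second edition.
Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem[Sti10]{StiPI}
J.~Stix.
On the period-index problem in light of the section conjecture.
\emph{Amer. J. Math.}, 132(1):157--180, 2010.

\bibitem[Sti11]{StiBM}
J.~Stix.
The Brauer--Manin obstruction for sections of the fundamental group.
\emph{J. Pure Appl. Algebra}, 215(6):1371--1397, 2011.

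\bibitem[Wit12]{Wit}
O.~Wittenberg.
Une remarque sur les courbes de Reichardt--Lind et de Schinzel.
In \emph{The arithmetic of fundamental groups (PIA 2010)}, Springer, 2012.
arXiv:1005.1984.

\end{thebibliography}
\end{document}
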